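# Exact soliton masses of the Homogeneous sine-Gordon theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses of the simple-root solitons of the Homogeneous sine-Gordon theories are obtained as exact functions of the coupling constants, for every compact simple Lie group $G$ and every level $k\ge2$. They are given by the semi-classical formula once the product of each simple root with the vector coupling is replaced by a twisted period of the Weyl group. The same functions determine the resonance parameters and the vacuum energy. The only constant left over is the common unit of mass, which is evaluated in the conformal normalization for $G=SU(N)$. The derivation uses the conserved spin-two currents and the known solution of the $SU(2)$ theory, and needs no $S$-matrix of higher rank.

## 1. Introduction

Semi-classical quantization gives the masses of solitons at weak coupling, and in two-dimensional integrable theories it often gives their ratios exactly [1]. Expressing the masses through the couplings in the action is harder. For perturbed conformal field theories with a single scale this amounts to finding one number, which the Bethe ansatz can supply [2,3]. With several scales the unknowns are functions, and much less is known.

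The Homogeneous sine-Gordon (HSG) theories [4,5] are the standard examples with several scales. They are integrable perturbations of the level-$k$ $G$-parafermions [6], specified by two vectors $\lambda,\bar\lambda$ in the Cartan subalgebra. Fernández-Pousa and Miramontes [7] found their semi-classical spectrum, which has a tower of solitons for each positive root. Only the towers of the simple roots $\alpha_1,\dots,\alpha_r$ are stable, and their masses are

$$
M_i(n)\simeq \frac{2mk_i}{\pi}\,\sin\frac{\pi n}{k_i}\,\sqrt{(\alpha_i\cdot\lambda)(\alpha_i\cdot\bar\lambda)}\,,\qquad k_i=\frac{2k}{\alpha_i^2},\quad n=1,\dots,k_i-1. \tag{1.1}
$$

Exact $S$-matrices were later conjectured for simply-laced $G$ [8] and tested with the thermodynamic Bethe ansatz [9], and a non-simply-laced extension was proposed in [10]. In these works the scale of each tower is a free parameter. Its relation to the couplings is known on certain rays, where the theory reduces to one with a single scale [11,12]. The full relation was found for $SU(3)$ at $k=2$ by Bajnok, Balog, Ito, Satoh and Tóth [13], from the form factors of that model and a generalized $\Theta$ sum rule. As far as we know, this is the only multi-scale case solved in the literature.

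The purpose of this paper is to solve the problem for all $G$ and all $k\ge2$. Our result is

$$
M_i(n)= \frac{2mk_i}{\pi}\,\sin\frac{\pi n}{k_i}\,\sqrt{\Pi_i(\lambda)\,\Pi_i(\bar\lambda)}\,, \tag{1.2}
$$

where the constant $m$ is independent of $i$, $n$, $\lambda$ and $\bar\lambda$. The function $\Pi_i$ is the unique solution of

$$
\partial_\xi\partial_\eta F=\frac1k\sum_{\alpha>0}\frac{(\alpha\cdot\xi)(\alpha\cdot\eta)}{\alpha\cdot\lambda}\;\partial_\alpha F\qquad\text{for all }\xi,\eta, \tag{1.3}
$$

with $\partial_\xi=\xi\cdot\partial/\partial\lambda$, that behaves near the wall $\alpha_i\cdot\lambda=0$ as

$$
\Pi_i\simeq\frac{\Gamma(1+1/k_i)^2}{\Gamma(2+2/k_i)}\,(\alpha_i\cdot\lambda)\prod_{\beta>0}(\beta\cdot\lambda)^{(\beta\cdot\alpha_i)^2/(k\alpha_i^2)} . \tag{1.4}
$$

We work at the level of rigour customary for perturbed conformal field theories, under three assumptions that are listed in Section 2. In Section 3 we show that the squared masses satisfy (1.3). The idea of extracting a differential equation from the spin-two currents is due to [13]. We avoid form factors by realizing a change of the couplings as a boost-operator deformation, a notion borrowed from long-range spin chains [14].

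Section 4 deals with the solutions of (1.3), which are known to mathematicians as twisted periods [15–17]. In Section 5 we determine each tower up to a constant by going to a wall, where an $SU(2)$ theory decouples. These constants are related in Section 6 through the monodromy of the vacuum energy, an argument that also connects long and short roots. Explicit formulae, resonance parameters and checks are presented in Section 7, and our conclusions in Section 8. Two calculations are collected in an appendix.

## 2. The HSG theories as perturbed parafermions

Long roots have square length 2, so that $\sum_{\alpha>0}\alpha\otimes\alpha=h^\vee\mathbf 1$, where $h^\vee$ is the dual Coxeter number. We write

$$
\kappa=k+h^\vee,\qquad \Delta=h^\vee/\kappa,\qquad \nu_i=1/k_i .
$$

The Euclidean action is

$$
S=S_{G_k/U(1)^r}-\int d^2x\;\Phi_{\lambda\bar\lambda}\,. \tag{2.1}
$$

Here $\Phi_{\xi\bar\xi}$ is the matrix element of the adjoint Wess–Zumino–Witten field between two elements of the Cartan subalgebra. It has conformal dimensions $(\Delta,\Delta)$, and its normalization is any one that is independent of the couplings. The vectors $\lambda$ and $\bar\lambda$ are the $\lambda_-$ and $\lambda_+$ of [7], and both lie in the open fundamental Weyl chamber $\mathcal C$. States carry a conserved charge in the root lattice modulo $k$ times the co-root lattice, and the soliton $(i,n)$ has charge $n\alpha_i$.

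Our assumptions are the following.

(i) Operator equations and short-distance expansions are given by conformal perturbation theory [18], with subtractions that respect the $G\times G$ covariance of the unperturbed correlators.

(ii) For $\lambda,\bar\lambda\in\mathcal C$ there is a mass gap. The lightest state of charge $n\alpha_i$ is a single isolated particle that depends smoothly on the couplings, as it is semi-classically. We denote its mass by $M_i(n)$.

(iii) Heavy modes decouple in the usual way. At a generic point of $\alpha_i\cdot\lambda=\alpha_i\cdot\bar\lambda=0$ the perturbation acts only on the coset $G/(SU(2)_{\alpha_i}\times U(1)^{r-1})$. We assume that this factor is massive, as it is classically. Integrating it out then gives a local effective action for the remaining $\mathbb Z_{k_i}$ parafermions, with coefficients that are power series in $\alpha_i\cdot\lambda$ and $\alpha_i\cdot\bar\lambda$.

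We shall need the conserved currents of spin two found in [5], together with their action on the perturbing fields. Fix $\bar\lambda$ and put $\Psi_\xi=\Phi_{\xi\bar\lambda}$. With $\langle E_\alpha,E_{-\alpha}\rangle=1$, let $J^{\pm\alpha}$ and $\mathbf J$ be the root and Cartan currents, and define the normal ordered fields

$$
t_\alpha=\tfrac12\big(J^\alpha J^{-\alpha}+J^{-\alpha}J^\alpha\big)-\frac{(\alpha\cdot\mathbf J)^2}{2k},\qquad
T_\xi=\frac1k\sum_{\alpha>0}\frac{\alpha\cdot\xi}{\alpha\cdot\lambda}\;t_\alpha . \tag{2.2}
$$

The $t_\alpha$ belong to the coset, and their sum is $\kappa$ times its stress tensor. On the zero-weight primary state $|\eta\rangle$ that corresponds to $\Psi_\eta$, their positive modes vanish and

$$
(t_\alpha)_0|\eta\rangle=(\alpha\cdot\eta)\,|\alpha\rangle,\qquad
(t_\alpha)_{-1}|\eta\rangle=(\alpha\cdot\eta)\big(J^\alpha_{-1}|E_{-\alpha}\rangle-J^{-\alpha}_{-1}|E_\alpha\rangle\big). \tag{2.3}
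$$

The double pole of $T_\eta(z)\Psi_\xi(0)$ is therefore $\Psi_{\xi\circ\eta}/z^2$, where

$$
\xi\circ\eta=\frac1k\sum_{\alpha>0}\frac{(\alpha\cdot\xi)(\alpha\cdot\eta)}{\alpha\cdot\lambda}\,\alpha . \tag{2.4}
$$

When $T_\xi$ acts on the perturbation itself the denominators cancel. Since the second of eqs. (2.3) sums over $\alpha$ to $\kappa L_{-1}|\eta\rangle$, we get

$$
T_\xi(z)\Psi_\lambda(0)=\frac{h^\vee}{k}\frac{\Psi_\xi(0)}{z^2}+\frac{\kappa}{k}\frac{\partial\Psi_\xi(0)}{z}+\cdots . \tag{2.5}
$$

First-order perturbation theory, with $\bar\partial z^{-1}=\pi\delta^{(2)}$, then gives

$$
\bar\partial T_\xi=\pi\,\partial\Psi_\xi . \tag{2.6}
$$

In [5] this equation was expected to be exact for $k\ge h^\vee$. We show in the appendix that it is exact for all $k\ge2$, and that the only counterterms are multiples of the identity.

## 3. Differential equations for the masses

Take $z=x+\mathrm i\tau$ and $\tau=\mathrm it$. Eq. (2.6) becomes $\partial_tj^0_\eta+\partial_xj^1_\eta=0$, with

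$$
j^0_\eta=-\frac{T_\eta+\pi\Psi_\eta}{2\pi},\qquad j^1_\eta=-\frac{T_\eta-\pi\Psi_\eta}{2\pi},\qquad j^1_\eta-j^0_\eta=\Psi_\eta . \tag{3.1}
$$

After subtracting vacuum expectation values, we define at $t=0$ the Hermitian operators

$$
Q_\eta=\int dx\,j^0_\eta,\qquad B_\eta=\int dx\;x\,j^0_\eta .
$$

The factor $x$ can be cut off smoothly at large distances. Because of the mass gap, this does not affect connected matrix elements between localized wave packets.

Let $H$ and $P$ be the energy and the momentum. Integration by parts gives $\mathrm i[H,B_\eta]=\int dx\,j^1_\eta$ and $\mathrm i[P,B_\eta]=Q_\eta$. Since $\partial_\eta H=-\int dx\,\Psi_\eta$ and $\partial_\eta P=0$, these relations can be written as

$$
\partial_\eta H=Q_\eta+\mathrm i[B_\eta,H],\qquad \partial_\eta P=Q_\eta+\mathrm i[B_\eta,P]. \tag{3.2}
$$

Thus, to first order in $\varepsilon$, the operators $(H,P)$ at $\lambda+\varepsilon\eta$ are obtained from $(H+\varepsilon Q_\eta,\,P+\varepsilon Q_\eta)$ by conjugation with $U=1+\mathrm i\varepsilon B_\eta$.

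Consider a one-particle state $|p\rangle$ of mass $M=M_i(n)$ and energy $E$. By (ii) it is an eigenstate of the conserved charge $Q_\eta$. Hence $U|p\rangle$ is, up to a phase, the one-particle state of the deformed theory with the same value of $p_-=E-p$. As $p_-$ is unchanged, the relativistic normalization $\langle p'|p\rangle=4\pi p_-\delta(p_--p_-')$ is preserved too. With this normalization, first-order perturbation theory gives

$$
\partial_\xi M^2=-\langle p|\Psi_\xi(0)|p\rangle_c\,, \tag{3.3}
$$

where the connected matrix element is independent of $p$. Differentiating once more, we find

$$
\partial_\eta\partial_\xi M^2=\mathrm i\,\langle p|[B_\eta,\Psi_\xi(0)]|p\rangle_c\,. \tag{3.4}
$$

The commutator is a short-distance quantity. It is the integral of $-(zT_\eta\,dz+\pi z\Psi_\eta\,d\bar z)/2\pi$ clockwise around a contour that shrinks to the origin. According to the appendix, terms of higher order in the couplings contribute at most a multiple of the identity. The rest comes from the double pole (2.4):

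$$
[B_\eta,\Psi_\xi(0)]=\mathrm i\,\Psi_{\xi\circ\eta}(0)+\text{c-number}. \tag{3.5}
$$

The c-number drops out of connected matrix elements. Eqs. (3.3)–(3.5) give $\partial_\xi\partial_\eta M^2=\partial_{\xi\circ\eta}M^2$, which is (1.3). The antiholomorphic currents give the same equation in $\bar\lambda$.

The vacuum energy density $\mathcal E$ obeys $\partial_\xi\mathcal E=-\langle\Psi_\xi\rangle$, and the same argument applied to the vacuum yields

$$
\partial_\xi\partial_\eta\mathcal E-\partial_{\xi\circ\eta}\mathcal E=a_{\xi\eta}(\lambda,\bar\lambda). \tag{3.6}
$$

Here $a_{\xi\eta}$ is the finite part of the c-number. On dimensional grounds it can only arise at order $1+h^\vee/k$, so it vanishes unless $k$ divides $h^\vee$. In that case it is given by a single order of conformal perturbation theory. It is then Weyl covariant, polynomial in $\bar\lambda$, and rational in $\lambda$ with poles only on the walls.

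## 4. Twisted periods

In terms of $v=\nabla F$, eq. (1.3) reads

$$
dv=\frac1k\sum_{\alpha>0}d\ln(\alpha\cdot\lambda)\;\alpha\,(\alpha\cdot v). \tag{4.1}
$$

The residues are $(\alpha^2/2k)(1-w_\alpha)$, where $w_\alpha$ is the Weyl reflection. This is the Dunkl connection in the reflection representation, which is flat for any Weyl-invariant choice of the coefficients [15,17]. Every solution of (4.1) is the gradient of $(k/\kappa)\,\lambda\cdot v$. Hence the solutions of (1.3) in $\mathcal C$ are the constants and an $r$-dimensional space of functions homogeneous of degree $\kappa/k$.

To study them near the $i$-th wall, write

$$
\lambda=\lambda_0+\epsilon\,\alpha_i/\alpha_i^2,\qquad \alpha_i\cdot\lambda_0=0,\qquad y_\beta=-\frac{\beta\cdot\alpha_i}{\alpha_i^2\,(\beta\cdot\lambda_0)}\quad(\beta\ne\alpha_i).
$$

Then $\beta\cdot\lambda=(\beta\cdot\lambda_0)(1-\epsilon y_\beta)$. In the variable $\epsilon$, eq. (4.1) has a regular singular point at the origin. Its exponents are $0$, with multiplicity $r-1$, and $2\nu_i$, which lies in $(0,1]$.

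Every $v$ therefore tends to a vector tangent to the wall. The limit is zero only for the multiples of one solution, $v=\sum_{a\ge0}v_a\epsilon^{a+2\nu_i}$, in which $v_0\propto\alpha_i$ and

$$
\big(ka+\alpha_i^2-\alpha_i\otimes\alpha_i\big)v_a=-\sum_{b=1}^{a}\ \sum_{0<\beta\ne\alpha_i}y_\beta^{\,b}\;\beta\,(\beta\cdot v_{a-b}). \tag{4.2}
$$

The components of (4.1) along the wall are regular there. They preserve this solution and fix the dependence of $v_0$ on $\lambda_0$. We choose

$$
v_0=\frac{\Gamma(1+\nu_i)^2}{\Gamma(1+2\nu_i)}\,\alpha_i\prod_{0<\beta\ne\alpha_i}(\beta\cdot\lambda_0)^{(\beta\cdot\alpha_i)^2/(k\alpha_i^2)},\qquad
\Pi_i=\sum_{a\ge0}\frac{\alpha_i\cdot v_a}{\alpha_i^2}\,\frac{\epsilon^{\,a+1+2\nu_i}}{a+1+2\nu_i}\,, \tag{4.3}
$$

in agreement with (1.4). We conclude that *the solutions of (1.3) that vanish on the $i$-th wall are exactly the multiples of $\Pi_i$.*

The series converges throughout $\mathcal C$. Indeed, both $\beta\cdot\lambda$ and $\beta\cdot w_{\alpha_i}\lambda$ are positive for $0<\beta\ne\alpha_i$, which means that $|\epsilon y_\beta|<1$. Eqs. (4.2) and (4.3) thus define $\Pi_i$ explicitly for any $G$.

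We also need the monodromy. Let $R_iF$ be the result of continuing $F$ along $\epsilon\to e^{\mathrm i\varphi}\epsilon$, from $\varphi=0$ to $\varphi=\pi$. The path meets no wall and ends at $w_{\alpha_i}\lambda$. By Weyl covariance, $R_i$ maps solutions to solutions. Moreover, $(R_i-1)F$ vanishes on the $i$-th wall, so it is a multiple of $\Pi_i$. With the notation

$$
\mu_i=\frac{\sin\pi\nu_i}{\pi\nu_i}\,\Pi_i,\qquad C_{ij}=\sin\frac{\pi\,\alpha_i\cdot\alpha_j}{k},\qquad q_i=e^{\mathrm i\pi\nu_i}, \tag{4.4}
$$

the coefficients are

$$
(R_i-1)\,\mu_j=-\frac{q_i}{\sin\pi\nu_i}\;C_{ij}\;\mu_i . \tag{4.5}
$$

For $j=i$ this says that $R_i\Pi_i=-q_i^2\Pi_i$, which follows from (1.4). For $\alpha_i\cdot\alpha_j=0$, the function $R_i\Pi_j$ vanishes on the $j$-th wall with the same leading term as $\Pi_j$, so the two are equal. Adjacent roots are treated in the appendix.

Eq. (4.5) is the reflection representation of the Hecke algebra [16,17]. What matters for us is that the normalization (1.4) makes the matrix $C$ symmetric.

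## 5. The solitons associated with one simple root

Let $\epsilon=\alpha_i\cdot\lambda$ and $\bar\epsilon=\alpha_i\cdot\bar\lambda$ be small, and consider the effective action of (iii). When $\epsilon=0$, the currents $J^{\pm\alpha_i}$ have a regular operator product with the perturbation, so the $\mathbb Z_{k_i}$ parafermionic currents remain holomorphic. The same happens in the other sector when $\bar\epsilon=0$. Therefore every coupling in the effective action, except that of the identity, is $O(\epsilon\bar\epsilon)$. The coefficient of the identity is even in $\epsilon$ and in $\bar\epsilon$ separately, by Weyl invariance.

It follows that the gap in the sector of charge $n\alpha_i$ closes when either $\epsilon$ or $\bar\epsilon$ tends to zero. Since $M_i(n)^2$ solves (1.3) in both variables, Section 4 gives

$$
M_i(n)^2=c_{i,n}\,\Pi_i(\lambda)\,\Pi_i(\bar\lambda) \tag{5.1}
$$

in the whole of $\mathcal C\times\mathcal C$. The $c_{i,n}$ are constants, which are positive by (ii).

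The most relevant field allowed in the effective action is the first thermal operator, of conformal dimension $2/(k_i+2)$. A coupling of order $\epsilon\bar\epsilon$ to this field produces squared masses of order $(\epsilon\bar\epsilon)^{1+2\nu_i}$, which is precisely the behaviour of (5.1). Its coefficient cannot vanish, since any other term would give lighter particles.

Close to the walls, the light sector is thus the thermally perturbed $\mathbb Z_{k_i}$ theory, that is, the $SU(2)$ HSG theory at level $k_i$. Its solution is known [19]. The particle of charge $n$ has mass $M\sin(\pi n\nu_i)/\sin\pi\nu_i$, and the vacuum energy density is

$$
\mathcal E_{k_i}(M)=-\frac{M^2}{4\sin2\pi\nu_i}\quad(k_i>2),\qquad \mathcal E_2(M)=\frac{M^2}{8\pi}\ln M^2+O(M^2). \tag{5.2}
$$

By (5.1), mass ratios within a tower do not depend on the couplings, so they can be read off in this limit. With $\bar\mu_i=\mu_i(\bar\lambda)$ we obtain

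$$
M_i(n)=2m_i\,\frac{\sin\pi n\nu_i}{\sin\pi\nu_i}\,\sqrt{\mu_i\bar\mu_i}\,, \tag{5.3}
$$

with one positive constant $m_i$ for each simple root. In the same limit,

$$
\mathcal E=\big(\text{power series in }\epsilon^2,\bar\epsilon^{\,2}\big)+\mathcal E_{k_i}\big(M_i(1)\big)+\cdots, \tag{5.4}
$$

where the omitted terms are of higher order and vanish on both walls.

## 6. Relative normalization of the towers

To prove (1.2) it remains to show that all the $m_i$ are equal. In [13] the two towers are related by a symmetry of the Dynkin diagram, which is not available in general. We use instead the fact that the single function $\mathcal E$ has the form (5.4) near each of the walls.

Eq. (3.6) and its counterpart in $\bar\lambda$ form a linear system that is singular only on the walls. Hence $R_i$, and the analogous operation $\bar R_i$ in the variable $\bar\lambda$, can be applied to $\mathcal E$, and every $R_i$ commutes with every $\bar R_j$. The inhomogeneous terms are single-valued and Weyl covariant, so they cancel in $(R_i-1)\mathcal E$. For every $k\geq2$, this difference therefore solves (1.3) in both variables.

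Now apply $R_i-1$ to (5.4). The even power series drops out, and what is left vanishes on both walls. Thus $(R_i-1)\mathcal E$ is a multiple of $\mu_i\bar\mu_i$, and the coefficient is fixed by the leading term. For $k_i>2$, $R_i-1$ multiplies $M^2$ by $-2q_i\cos\pi\nu_i$. For $k_i=2$, it leaves $M^2$ invariant under $R_i$ and shifts $\ln M^2$ by $2\pi\mathrm i$. In both cases (5.2) gives $q_iM^2/(4\sin\pi\nu_i)$. The same reasoning applies to $\bar R_i$, and so

$$
(R_i-1)\,\mathcal E=(\bar R_i-1)\,\mathcal E=\frac{q_i}{\sin\pi\nu_i}\;m_i^2\;\mu_i\bar\mu_i . \tag{6.1}
$$

Using (4.5), we can evaluate $(R_i-1)(\bar R_j-1)\mathcal E$ in two orders:

$$
-\frac{q_iq_j}{\sin\pi\nu_i\,\sin\pi\nu_j}\;C_{ji}\,m_i^2\;\mu_i\bar\mu_j=-\frac{q_iq_j}{\sin\pi\nu_i\,\sin\pi\nu_j}\;C_{ij}\,m_j^2\;\mu_i\bar\mu_j . \tag{6.2}
$$

The matrix $C$ is symmetric, and $C_{ij}\neq0$ for adjacent nodes when $k\ge2$. Since the Dynkin diagram is connected, all the $m_i$ equal a single constant $m$. Then (5.3) is (1.2). A change in the normalization of $\Phi$ affects only $m$, which is the renormalized version of the mass parameter in (1.1).

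Eq. (6.1) also determines the vacuum energy. Up to non-zero factors, $\det C$ equals

$$
\prod_{e}\Big(\cos\frac\pi k-\cos\frac{\pi e}{h^\vee}\Big),\qquad \cos\frac{\pi h^\vee}{2k},\qquad 2\cos\frac{\pi h^\vee}{3k}-1 \tag{6.3}
$$

for the simply-laced algebras (with exponents $e$), for $B_r$ and $C_r$, and for $F_4$ and $G_2$, respectively. Suppose that $k$ does not divide $h^\vee$. Then $C$ is invertible, and (4.5) shows that the $\mu_i$ are linearly independent. As $a_{\xi\eta}=0$, the function $\mathcal E$ is bilinear in the $\mu_i$ and the $\bar\mu_j$, and (6.1) gives

$$
\mathcal E=-m^2\sum_{i,j}(C^{-1})_{ij}\,\mu_i\,\bar\mu_j . \tag{6.4}
$$

Notice that (6.3) vanishes at $k=h^\vee$ for every algebra. This is as it should be, because second-order perturbation theory diverges logarithmically there. For $SU(3)$ at $k=2$, eq. (6.4) is the Bethe ansatz value quoted in [13].

## 7. Exact spectrum

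For the classical groups the series (4.3) can be summed. Introduce the usual coordinates $x_1>x_2>\cdots$, in which the products $\alpha\cdot\lambda$ are $x_a-x_b$ for $A_r$ and $x_a\pm x_b$ for $D_r$, together with $x_a$ for $B_r$ and $2x_a$ for $C_r$. Then

$$
\begin{aligned}
A_r:&\quad \Pi_i=\int_{x_{i+1}}^{x_i}\Big|\prod_{a=1}^{r+1}(x-x_a)\Big|^{1/k}dx,\\
B_r:&\quad \Pi_i=\Big(\cos\frac{\pi}{2k}\Big)^{\delta_{ir}}\int_{x_{i+1}}^{x_i}\Big|\frac1{4x}\prod_{a=1}^r(x^2-x_a^2)\Big|^{1/k}dx,\qquad x_{r+1}=0,\\
C_r:&\quad \Pi_i=\int_{x_{i+1}}^{x_i}\Big|4x^2\prod_{a=1}^r(x^2-x_a^2)\Big|^{1/2k}dx,\qquad x_{r+1}=-x_r,\\
D_r:&\quad \Pi_i=\int_{x_{i+1}}^{x_i}\Big|\frac1{4x^2}\prod_{a=1}^r(x^2-x_a^2)\Big|^{1/k}dx,\qquad i<r,\ \ x_r>0 .
\end{aligned} \tag{7.1}
$$

For $D_r$, negative $x_r$ is reached by analytic continuation, and $\Pi_r$ follows from $\Pi_{r-1}$ by $x_r\to-x_r$.

To verify (7.1), let $\nu$ be the exponent of the integrand. For $a\ne b$, eq. (1.3) reads

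$$
\partial_a\partial_bF=-\nu\,\frac{\partial_aF-\partial_bF}{x_a-x_b}+\nu\,\frac{\partial_aF+\partial_bF}{x_a+x_b},
$$

with the last term absent for $A_r$. Each integrand satisfies this identically in $x$, and the moving end points give no contribution. The equations with $a=b$ then follow from homogeneity of degree $\kappa/k$. Near the $i$-th wall each integral reduces to a beta function, which reproduces (1.4). For $i=r$ this last step uses the duplication and reflection formulae. The functions for $G_2$ are given by (A.3).

Periods of the type shown for $A_r$ are familiar as the mass parameters of the Bethe ansatz equations for minimal surfaces in anti-de Sitter space [20]. Here the zeros of the polynomial are the couplings in the action. For $SU(3)$ at $k=2$, with $a=\alpha_1\cdot\lambda$ and $b=\alpha_2\cdot\lambda$, we get

$$
\Pi_1=\frac\pi8\,a^2\sqrt{a+b}\;\,{}_2F_1\Big(-\frac12,\frac32;3;\frac a{a+b}\Big), \tag{7.2}
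$$

which is the function found in [13] and confirmed numerically there.

For $G=SU(N)$ we can also evaluate $m$ in the conformal normalization

$$
\langle\Phi_{\xi\bar\xi}(x)\Phi_{\eta\bar\eta}(0)\rangle=(\xi\cdot\eta)(\bar\xi\cdot\bar\eta)\,|x|^{-4\Delta}.
$$

As in [13], we pass to a ray on which a single scale survives, and take the surviving masses to be continuous there. Let $\lambda=\bar\lambda=\zeta\omega_1$, where $\omega_1$ is the first fundamental weight. The perturbation is then the adjoint field of the minimal model $SU(k)_{N-1}\times SU(k)_1/SU(k)_N$ [12], with coupling $g=\zeta^2(N-1)/N$. Fateev's relation between $g$ and the lightest mass $M$ of that model ([3], and eq. (34) of [21]) is

$$
\pi g=\frac{N-1}{N}\sqrt{\gamma\Big(\frac{N-1}\kappa\Big)\gamma\Big(\frac{N+1}\kappa\Big)}\;\left[\frac{M\,\Gamma(\frac\kappa k)\,\Gamma(1-\frac1k)}{2\,\Gamma(\frac{\kappa-1}k)}\right]^{2k/\kappa}, \tag{7.3}
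$$

where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. On this ray, (7.1) gives $\Pi_1=\zeta^{\kappa/k}\,\Gamma(1+\frac1k)\Gamma(\frac{\kappa-1}k)/\Gamma(1+\frac\kappa k)$. By (1.2), the square bracket is just $(k/\kappa)\,m\,\zeta^{\kappa/k}$, and hence

$$
m=\frac{N+k}{k}\left[\frac{\pi^2}{\gamma\big(\frac{N-1}{N+k}\big)\,\gamma\big(\frac{N+1}{N+k}\big)}\right]^{(N+k)/4k}. \tag{7.4}
$$

The other rays $\lambda=\bar\lambda=\zeta\omega_a$ provide a test. At $k=2$ and fixed mass, (1.2) predicts

$$
g\;\propto\; a(N-a)\,\Big[\Gamma\big(1+\tfrac a2\big)\,\Gamma\big(1+\tfrac{N-a}2\big)\Big]^{-4/(N+2)} .
$$

This is the dependence on $a$ obtained in [11] from the Bethe ansatz result for the cosets $SU(2)_a\times SU(2)_{N-a}/SU(2)_N$.

A check for arbitrary $G$ comes from the semi-classical limit, where

$$
\Pi_i=\alpha_i\cdot\lambda+\frac1k\sum_{\beta>0}(\alpha_i\cdot\beta)(\beta\cdot\lambda)\big(\ln(\beta\cdot\lambda)-1\big)+O(k^{-2}). \tag{7.5}
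$$

Indeed, this expression satisfies (1.3) and (1.4) to the order shown. The first term reproduces (1.1), and the second is the one-loop correction, which involves all the roots. Substitution in (6.4) gives

$$
\mathcal E=-\frac{km^2}{\pi}\,\lambda\cdot\bar\lambda-\sum_{\beta>0}\frac{m_\beta^2}{4\pi}\Big(\ln\frac{m_\beta^2}{4m^2}-2\Big)+O(k^{-1}),\qquad m_\beta^2=4m^2(\beta\cdot\lambda)(\beta\cdot\bar\lambda). \tag{7.6}
$$

The first term is the minimum of the classical potential of [7]. The second is the zero-point energy of one complex boson of mass $m_\beta$ for each positive root, up to a redefinition of $m$. This is exactly the perturbative spectrum, and it includes the unstable particles, which did not enter our derivation.

Finally, let us consider the resonance parameters. The operator $B_\eta$ is the integral of a local density, so on widely separated particles it acts as a sum of one-particle operators. Thus $U$ maps incoming and outgoing states in the same way, and the elastic amplitudes are independent of $\lambda$ at fixed values of the $p_-$. Similarly, they are independent of $\bar\lambda$ at fixed values of the $p_+=E+p$. Define

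$$
\sigma_i=\frac12\ln\frac{\Pi_i(\bar\lambda)}{\Pi_i(\lambda)} . \tag{7.7}
$$

By (1.2), a particle of the $i$-th tower with rapidity $\theta$ has $p_-\propto\mu_i\,e^{-\theta+\sigma_i}=\bar\mu_i\,e^{-(\theta+\sigma_i)}$, and $p_+\propto\mu_i\,e^{\theta+\sigma_i}$. Both deformations therefore preserve $\theta+\sigma_i$. The amplitudes between towers $i$ and $j$ depend on the couplings only through the shift of the rapidity difference by $\sigma_{ij}=\sigma_i-\sigma_j$. This structure was conjectured in [8] for simply-laced $G$, and (7.7) gives the exact value of its parameters.

If the $S$-matrix of [8] is accepted, the lightest unstable particle of charge $\alpha_i+\alpha_j$ corresponds to a pole at $\theta=\sigma_{ji}-\mathrm i\pi/k$, for $\sigma_{ji}>0$. Its mass and width are then given by

$$
\big(M-\tfrac{\mathrm i}2\Gamma\big)^2=4m^2\,\big(\mu_i+e^{\mathrm i\pi/k}\mu_j\big)\big(\bar\mu_i+e^{-\mathrm i\pi/k}\bar\mu_j\big)=R_j\bar R_j^{-1}\,M_i(1)^2 . \tag{7.8}
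$$

In other words, the complex mass of this resonance is the continuation of the mass of a stable soliton around a wall.

## 8. Conclusions

Under assumptions (i)–(iii), we have obtained the masses of the simple-root solitons of all the HSG theories with $k\ge2$. The semi-classical formula of [7] becomes exact after the replacement $\alpha_i\cdot\lambda\to\Pi_i(\lambda)$. This fixes every ratio of these masses and every resonance parameter as a function of the couplings. It also fixes the vacuum energy when $k$ does not divide $h^\vee$. For non-simply-laced groups, eqs. (1.2), (6.4) and (7.7) are constraints that any proposed $S$-matrix has to satisfy.

Some questions remain open. The unit of mass $m$ has been related to the conformal normalization of $\Phi$ only for $SU(N)$, so for the other groups one number for each $G$ and $k$ is still to be computed. We have not shown that the simple-root solitons are the only stable particles. The non-simply-laced theories at $k=1$ are also excluded, because the power counting below allows further counterterms there.

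## Appendix: Power counting and monodromy in rank two

**Power counting.** We have to control three kinds of terms: counterterms in the action or in $\Psi_\xi$, corrections to (2.6), and corrections to (3.5). Each has degree $l\ge2$ in $\bar\lambda$, which carries antiholomorphic dimension $1-\Delta$. A field $O$ can appear with a finite or divergent coefficient only if

$$
\bar\Delta_O\le1-l(1-\Delta)<\Delta .
$$

Such a field is primary in the antiholomorphic sector. Its highest weight $\Lambda$ lies in the root lattice, and

$$
c_\Lambda\equiv\tfrac12\Lambda\cdot(\Lambda+2\rho)\le h^\vee-(l-1)k, \tag{A.1}
$$

where $\rho$ is the Weyl vector. The only non-zero dominant weight in the root lattice with $c_\Lambda<h^\vee$ is the highest short root of a non-simply-laced algebra. For it, $h^\vee-c_\Lambda=l_0-1$, with $l_0=r,2,4,3$ for $B_r,C_r,F_4,G_2$.

The coefficient of this field would be a covariant polynomial of degree $l$ in $\bar\lambda$, with values in the zero-weight space of the representation. That space has no Weyl-invariant vector, and reflections in long roots act trivially on it. Some component of the polynomial is therefore odd under the reflection in a short root, and invariant under all long reflections. It is divisible by all the images of that root under long reflections, and there are $l_0$ of them up to sign. Hence $l\ge l_0$, and (A.1) would require $k\le1$.

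For $k\ge2$ we are left with $\Lambda=0$, so that $O$ is holomorphic. In the scalar equations $O$ is then the identity. In (2.6) it would be a current of spin one, and the coset has none. This proves the statements used in Sections 2 and 3.

**Monodromy.** Let $\alpha_i$ and $\alpha_j$ be adjacent simple roots. Put $\lambda=\lambda_*+s\lambda'$, where $\lambda_*$ is a generic point of the face $\alpha_i\cdot\lambda=\alpha_j\cdot\lambda=0$ and $\lambda'$ lies in the plane of the two roots. As $s\to0$, the roots outside this plane drop out of the series (4.3) and of the continuation. They only leave the factor

$$
\prod_\beta(\beta\cdot\lambda_*)^{(\beta\cdot\alpha_i)^2/(k\alpha_i^2)} .
$$

This factor is the same for $i$ and $j$. The reason is that the quadratic form $\sum_\beta\ln(\beta\cdot\lambda_*)\,\beta\otimes\beta$ on the plane is invariant under the rank-two Weyl group, and so is proportional to the metric. It is therefore enough to prove (4.5) in rank two.

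Use polar coordinates $(\varrho,\phi)$, with the walls at $\phi=\pi a/L$ and $L=3,4,6$. Let $\beta_a$ be the corresponding roots, with $\beta_0=\alpha_i$ and $\beta_1=\alpha_j$. Put $F=\varrho^d f(u)$, where $u=\sin^2(L\phi/2)$ and $d=1+L(\nu_i+\nu_j)/2$. The trace of (1.3) is

$$
\nabla^2F=\nabla\ln\!\big[\varrho^{2d-2}u^{\nu_i}(1-u)^{\nu_j}\big]\cdot\nabla F,
$$

which becomes

$$
u(1-u)f''+\big[\tfrac12-\nu_i-(1-\nu_i-\nu_j)u\big]f'+\frac{d(2-d)}{L^2}f=0 . \tag{A.2}
$$

Let $\delta=(\nu_i-\nu_j)/2$ and $A_\pm=\frac12+\delta\pm\frac1L$. The solution that satisfies (1.4) is

$$
\begin{aligned}
\Pi_i&=\frac{N_i\,\varrho^d\,u^{\frac12+\nu_i}}{\Gamma(\frac32+\nu_i)}\;{}_2F_1\big(A_+,A_-;\tfrac32+\nu_i;u\big),\\
N_i&=\sqrt\pi\;\Gamma(1+\nu_i)\Big(\frac{|\alpha_i|}{L}\Big)^{1+2\nu_i}\prod_{a=1}^{L-1}\Big(|\beta_a|\sin\frac{\pi a}L\Big)^{\beta_a^2\cos^2(\pi a/L)/k},
\end{aligned} \tag{A.3}
$$

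and $\Pi_j$ follows by exchanging the two walls. By Gauss's connection formula, $\Pi_i$ equals a function analytic at $u=1$ plus

$$
-\frac{N_i}{N_j}\,\frac{\pi}{\cos(\pi\nu_j)\,\Gamma(A_+)\Gamma(A_-)}\;\Pi_j .
$$

The analytic part is invariant under $R_j$, so

$$
(R_j-1)\Pi_i=q_j\,b_{ji}\,\Pi_j,\qquad b_{ji}=\frac{2\pi N_i}{N_j\,\Gamma(A_+)\Gamma(A_-)} . \tag{A.4}
$$

This also holds at $\nu_j=\frac12$, by continuity of the solutions in $k$. The reflection formula gives $b_{ij}b_{ji}=2\cos(2\pi/L)+2\cos2\pi\delta$.

For $L=3$ we have $\delta=0$ and $b_{ij}=b_{ji}=1$, which is (4.5). For $L=4$ and $L=6$, take $\alpha_i$ long, and let $t=\alpha_i^2/\alpha_j^2$, which is $2$ and $3$ respectively. Eq. (A.3) and the multiplication formula for $\Gamma$ give

$$
\frac{N_i}{N_j}\,\frac{\Gamma(1+\nu_j)}{\Gamma(1+\nu_i)}=
\begin{cases}2^{\frac12-\frac3{2k}}\\[2pt] 3^{\frac12-\frac1k}\end{cases}
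\qquad
\Gamma(A_+)\Gamma(A_-)\,\frac{\Gamma(1+\nu_j)}{\Gamma(1+\nu_i)}=
\begin{cases}\pi\,2^{\frac12-\frac3{2k}}&(L=4)\\[2pt] 2\pi\,3^{-\frac12-\frac1k}&(L=6).\end{cases} \tag{A.5}
$$

Thus $b_{ji}=t$ in both cases. Since $b_{ij}b_{ji}=\sin\pi\nu_i/\sin\pi\nu_j$, the normalization (4.4) leads to

$$
(R_j-1)\mu_i=q_j\,\frac{\sin\pi\nu_i}{\sin\pi\nu_j}\,\mu_j,\qquad (R_i-1)\mu_j=q_i\,\mu_i .
$$

This is (4.5), because $\alpha_i\cdot\alpha_j=-1$ and $\nu_i=1/k$.
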